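\documentclass[12pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\step}[1]{\par\medskip\noindent{\sc #1}\ }

\title{Approximating Linear Programs in Parallel\\
without Breaking Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A positive linear program can be approximated within a factor of
$1+\varepsilon$ in parallel time polynomial in $\log n$ and
$1/\varepsilon$. We prove, without any complexity assumption, that the
polynomial dependence on $1/\varepsilon$ is unavoidable for algorithms
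that treat rows and columns symmetrically, and we determine its exponent.
For $n^{-c}\le\varepsilon\le1/2$, a symmetric circuit of polynomial size
needs depth $\Omega(\log n/(\varepsilon\log(1/\varepsilon)))$, even if its
gates compute arbitrary functions of multisets. With such gates, depth
$O(\log^2n/\varepsilon)$ suffices. Allowing size $2^{n^c}$ weakens the
lower bound by only a logarithmic factor. The proof is a strategy for
Duplicator in a bijective game.

The same strategy applies to general linear programs with $d$ variables and
coefficients $0,\pm1$. Solving them to inverse polynomial accuracy requires
symmetric depth $d^{1/4-o(1)}$. This bounds the number of iterations of
every interior point method whose steps are symmetric and efficiently
parallel, whichever barrier it uses.
\end{abstract}

\section{Introduction}

\subsection{Linear programming in parallel}

For a nonnegative matrix $A$ with no zero row, let
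$$
\tau(A)=\min\{\one^Tx: Ax\ge\one,\ x\ge0\}
       =\max\{\one^Ty: A^Ty\le\one,\ y\ge0\}.
$$
The feasible vectors $x$ are called \emph{covers} and the feasible vectors
$y$ are called \emph{packings}. These are the \emph{positive} linear
programs. If $A$ is a 0-1 matrix, then $\tau(A)$ is the optimum of
fractional Set Cover.

Computing $\tau(A)$ exactly is P-complete \cite{TX}. Luby and Nisan
\cite{LN} showed that a $(1+\varepsilon)$-approximation can be found in
parallel time $\tilde O(\varepsilon^{-4})$, where $\tilde O$ hides
polylogarithmic factors. A long line of work has lowered the exponent, for
example to 3 in \cite{AO} and to 2 in \cite{MRWZ}. It is natural to ask how
far this can go. In particular, could an algorithm with more powerful
steps, such as matrix inversion, run in time polylogarithmic in
$1/\varepsilon$? The corresponding question for general linear programs
concerns interior point methods. The method of Lee and Sidford \cite{LS}
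takes $\tilde O(\sqrt d)$ iterations on programs with $d$ variables at
inverse polynomial accuracy. Could another method take polylogarithmically
many?

The unconditional lower bounds that we know of prescribe how the algorithm
operates. Klein and Young \cite{KY} treat Dantzig-Wolfe algorithms.
Diakonikolas and Kornowski \cite{DK} recently obtained nearly tight bounds
in an oracle model of matrix-vector products. The distributed lower bounds
of Kuhn, Moscibroda, and Wattenhofer \cite{KMW} allow communication only
along nonzero entries. Bounds for interior point methods concern particular
step rules \cite{TY}, or path following on programs with huge coefficients
\cite{AGV}.

We answer both questions in the negative for all algorithms that respect
the symmetries of their input. For positive programs the necessary depth is
$1/\varepsilon$ up to logarithmic factors (Corollary~\ref{cor:upper} and
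Theorem~\ref{thm:cover}). For general programs it is at least
$d^{1/4-o(1)}$ (Theorem~\ref{thm:lp}).

\subsection{Symmetric computation}

A circuit is symmetric if every renaming of the rows and columns of its
input extends to an automorphism of the circuit \cite{AD}. Entrywise
operations, norms, and matrix products have shallow symmetric circuits. So
does matrix inversion, by way of traces of powers \cite{Csa,DW}. The model
therefore contains multiplicative weight updates, Newton steps, and exact
leverage scores. It also contains the Weisfeiler-Leman algorithm of any
fixed dimension and the corresponding graph neural networks.

Symmetry is a real restriction. It excludes random sampling and the
breaking of ties by index, and we prove nothing about algorithms that rely
on these. It does not make linear programming intractable, since symmetric
threshold circuits of polynomial size solve linear programs exactly
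\cite{ADH,AD}. Our subject is the depth of such circuits.

\subsection{Descriptive complexity of linear programs}

Lower bounds for symmetric circuits come from games that characterize
counting logic \cite{CFI,Hel,AD}. Atserias and Dawar \cite{AtD} used the
number of pebbles in these games to prove inapproximability results for
NP-hard problems. That parameter gives nothing for linear programs, whose
value is determined by color refinement \cite{GKMS}. We have to bound the
number of rounds.

Polynomial lower bounds on the number of rounds that withstand many pebbles
are known \cite{BN,GLNS}. Dawar, Dwivedi, Pago, and Seppelt \cite{DDPS}
recently turned them into depth lower bounds for symmetric algebraic
circuits. These constructions are built from parity constraints. In the
usual linear relaxation of a parity gate the errors of the inputs add up,
so the error can double at each level. A computation of depth $r$ then
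leaves a gap of only about $2^{-r}$, whereas we need a gap of about $1/r$.

We replace parity gates by gates that receive one list of values of a
low-degree polynomial and send another. To falsify its output, such a gate
must falsify almost all of its input. The loss per level becomes small and
additive. Low-degree encodings play a similar part in the interactive
proofs of \cite{GKR} and in the conditional hardness result for linear
programs of \cite{KRR}. To obtain a positive program, we compare two
alleged computations at their first disagreement, as in refereed games
\cite{FK}. The two instances differ by a twist in the manner of Cai,
F\"urer, and Immerman \cite{CFI}. Duplicator hides the twist by wiring the
gates along a locally sparse graph.

\subsection{Organization of the paper}

Section~\ref{s:circ} defines the model, and Section~\ref{s:upper} proves
the upper bound. Section~\ref{s:graph} constructs the sparse graphs, and
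Section~\ref{s:game} develops the game. Positive programs are treated in
Section~\ref{s:cover} and general programs in Section~\ref{s:lp}.

\section{Symmetric circuits}\label{s:circ}

We consider matrices with row set $R$ and column set $C$, where
$R\cap C=\emptyset$. Rows and columns together are called \emph{lines}.
We write $[m]=\{1,\ldots,m\}$, and $\log$ has base~2.

A \emph{circuit} is a finite acyclic directed multigraph with one
\emph{input gate} for each position in $R\times C$ and a designated
\emph{output gate}. The value of an input gate is the matrix entry at its
position. Every other gate is labeled by a function, which it applies to
the multiset of values on its incoming wires. There is no restriction on
these functions or their values. The \emph{size} is the number of gates,
and the \emph{depth} is the length of a longest path.

The circuit is \emph{symmetric} if the action of each element of
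$\Sym(R)\times\Sym(C)$ on the input gates extends to a label-preserving
automorphism that fixes the output gate. A function with ordered arguments
can be simulated by first tagging the arguments with unary gates.

A circuit \emph{approximates $\tau$ within $\lambda$} on a class of
matrices if its output lies in $[\tau(A),\lambda\tau(A)]$ for every $A$ in
the class that has no zero row.

\section{Color refinement as an approximation scheme}\label{s:upper}

Color refinement assigns colors to the lines of a matrix $A$ in rounds. The
$0$-color of a line says whether it is a row or a column. The $(s+1)$-color
of a row $u$ consists of its $s$-color and the multiset of the pairs
($A_{uv}$, $s$-color of $v$) over all columns $v$. Columns are treated in
the same way. Two matrices are \emph{$r$-equivalent} if every $r$-color
occurs equally often in them.

\begin{theorem}\label{thm:upper}
Let $r\ge2$. If $A$ and $B$ are $r$-equivalent nonnegative $n\times n$
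matrices with no zero rows, then
$$
\ln\frac{\tau(B)}{\tau(A)}\le\frac{2\ln n\,(1+\ln n)}{r-1}.
$$
\end{theorem}

\begin{proof}
Let $x$ be an optimal cover for $A$, let $y$ be an optimal packing for $B$,
and put $Y=\tau(B)$. For $s\le r$ and a line $u$ of either matrix, let
$n_s(u)$ be the number of lines of that matrix with the same $s$-color as
$u$. If $u$ is a row, let $y_s(u)$ be the average of $y$ over the rows of
$B$ that have this color.

Let $1\le s\le r-1$, and let $Q$ be an $(s-1)$-color class of columns of
$B$. The entries of $B\one_Q$ depend only on the $s$-colors of the rows.
Hence
$$
\sum_{v\in Q}(B^Ty_s)_v=\langle y_s,B\one_Q\rangle
=\langle y,B\one_Q\rangle\le|Q|.
$$
The number $(B^Ty_s)_v$ is nonnegative and is a function of the
$(s+1)$-color of $v$. The same function gives $(A^Ty_s)_v$. Therefore every
column $v$ of $A$ satisfies
\begin{equation}\label{eq:load}
(A^Ty_s)_v\le n_{s-1}(v)/n_{s+1}(v).
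\end{equation}

Write $z_+=\max(z,0)$. From $n_sy_s\ge n_{s+1}y_{s+1}$ and
$1-1/z\le\ln z$ we get
$(y_{s+1}-y_s)_+\le y_{s+1}\ln(n_s/n_{s+1})$. The right side has the same
sum over the rows of $A$ as over the rows of $B$, namely
$\sum_uy(u)\ln(n_s(u)/n_{s+1}(u))$. This telescopes in $s$, so
\begin{equation}\label{eq:var}
\sum_{s=1}^{r-1}\ \sum_{u\text{ row of }A}
(y_{s+1}(u)-y_s(u))_+\le Y\ln n.
\end{equation}

Define probability distributions $w_s$ on the columns of $A$ by
$$
w_s(v)=\frac1Y\sum_uy_s(u)\frac{A_{uv}x_v}{(Ax)_u}.
$$
They arise from the vectors $y_s/Y$ by one stochastic map. Thus
\eqref{eq:var} gives $\sum_s\sum_v(w_{s+1}(v)-w_s(v))_+\le\ln n$. Put
$g_s(v)=\ln(n_{s-1}(v)n_s(v))$, which lies in $[0,2\ln n]$. By
\eqref{eq:load} and $Ax\ge\one$,
$$
x_v\ge Yw_s(v)\exp(g_{s+1}(v)-g_s(v)).
$$
Summing over $v$ and applying Jensen's inequality yields
$\ln(Y/\tau(A))\le\langle w_s,g_s-g_{s+1}\rangle$. Summing this over $s$,
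we obtain
$$
(r-1)\ln\frac Y{\tau(A)}\le\langle w_1,g_1\rangle
+\sum_{s=2}^{r-1}\langle w_s-w_{s-1},g_s\rangle\le2\ln n+2\ln^2n.
\eqno\qed
$$
\renewcommand{\qed}{}
\end{proof}

\begin{corollary}\label{cor:upper}
For $1/n\le\varepsilon\le1$, there is a symmetric circuit of polynomial
size and depth $O(\log^2n/\varepsilon)$ that approximates $\tau$ within
$1+\varepsilon$ on nonnegative $n\times n$ matrices.
\end{corollary}

\begin{proof}
A round of color refinement takes $O(n^2)$ gates and constant depth. After
$r=O(\log^2n/\varepsilon)$ rounds, the output gate receives the multiset of
$r$-colors. It returns the supremum of $\tau$ over all matrices with that
multiset.
\end{proof}

We do not claim that this output gate is efficiently computable. The
corollary serves to show that our lower bound is nearly the best possible
in its model.

\section{Graph-theoretic preliminaries}\label{s:graph}

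An \emph{$(L,m,N)$-network} is a graph on the node set
$\{0,\ldots,L\}\times[m]\times[N]$. A node $v=(i,j,l)$ lies in
\emph{layer} $i$ and has \emph{index} $j(v)=j$. For each $i<L$ and
$j,j'\in[m]$, the graph has a perfect matching between
$\{i\}\times\{j\}\times[N]$ and $\{i+1\}\times\{j'\}\times[N]$. It has no
other edges. Thus every node has exactly one neighbor of each index in each
adjacent layer.

Let $e(U)$ be the number of edges inside a set $U$ of nodes. For integers
$a\ge2$ and $K\ge1$, a network is \emph{$(a,K)$-sparse} if $e(U)\le a|U|$
whenever $|U|\le2(a+1)K$.

\begin{lemma}\label{lem:network}
For all $L,m\ge1$ there is an $(a,K)$-sparse $(L,m,N)$-network with
$$
N=\left\lceil81a^2K^2\,(3(L+1)m)^{1/(a-1)}\right\rceil.
$$
\end{lemma}

\begin{proof}
Choose the matchings independently and uniformly at random. Let
$M=(L+1)mN$ and $1\le u\le2(a+1)K$. Since $au\le N/2$, any $au$ given pairs
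of nodes are all edges with probability at most $(2/N)^{au}$. The
probability that some $u$ nodes span $au$ or more edges is therefore at
most
$$
M^u\Big(\frac{eu}{2a}\Big)^{au}\Big(\frac2N\Big)^{au}
\le\big(M(9K/N)^a\big)^u\le3^{-u}.
$$
Here we used $u\le3aK$ and $N^{a-1}\ge3(L+1)m(9K)^a$. The sum over $u$ is
less than~1.
\end{proof}

We use a standard closure for sparse graphs, familiar from predimension
arguments in model theory. A set $W$ of nodes is \emph{closed} if
$|W|\le(a+1)K$ and
$$
e(U)-e(W)\le(a+1)|U\setminus W|
$$
for all $U\supseteq W$ with $|U|\le2(a+1)K$.

\begin{lemma}\label{lem:closed}
In an $(a,K)$-sparse network the following hold.
\begin{enumerate}
\item The empty set is closed, and every set $X$ of at most $K$ nodes is
contained in a closed set.
\item Let $W$ be closed, $W\subsetneq U$, and $|U|\le2(a+1)K$. Then more
than half of the nodes of $U\setminus W$ have at most $4(a+1)$ neighbors
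in $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
The empty set is closed by sparsity. Let $\delta(U)=(a+1)|U|-e(U)$. Among
the supersets of $X$ with at most $2(a+1)K$ nodes, choose $W$ with the
least value of $\delta$. Sparsity gives
$|W|\le\delta(W)\le\delta(X)\le(a+1)K$, and minimality gives the other
condition for being closed.

For part 2, the numbers of neighbors in $U$ of the nodes in $U\setminus W$
sum to at most $2(e(U)-e(W))\le2(a+1)|U\setminus W|$. Hence fewer than half
of these numbers exceed $4(a+1)$.
\end{proof}

\section{The bijective game}\label{s:game}

Let $A$ and $B$ be matrices of the same dimensions. A \emph{partial
isomorphism} is an injective map from some lines of $A$ to lines of $B$
that sends rows to rows and columns to columns and preserves entries.

We use a variant of Hella's game \cite{Hel} in which many pebbles move at
once. A position of the \emph{game of width $K$} is a pair
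$(\bar u,\bar u')$ of tuples of at most $K$ lines such that
$\bar u\mapsto\bar u'$ is a partial isomorphism. Play starts with empty
tuples. In each round Spoiler names a length $\ell\le K$. Duplicator
chooses a bijection $f$ from the $\ell$-tuples of lines of $A$ to those of
$B$, and Spoiler chooses a tuple $\bar w$. Duplicator loses unless
$\bar u\bar w\mapsto\bar u'f(\bar w)$ is a partial isomorphism. If it is,
the next position is $(\bar w,f(\bar w))$.

The next proposition is the support argument of \cite{AD,DW}, with the
depth kept track of. It uses the following consequence of
\cite[Theorem 5.2B]{DM}. If $|\Omega|>8$ and $1\le j\le|\Omega|/4$, then
every subgroup of $\Sym(\Omega)$ of index less than $\binom{|\Omega|}j$
contains $\Alt(\Omega\setminus X)$ for some $X$ with $|X|<j$.

\begin{proposition}\label{prop:game}
Let $\nu=\min(|R|,|C|)\ge16$, and let $k$ be an integer with
$1\le k\le\sqrt\nu/2$. Suppose that Duplicator can survive $r$ rounds of
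the game of width $4k$ on $A$ and $B$. Then every symmetric circuit of size
at most $\nu^k$ and depth at most $r$ has the same output on $A$ and~$B$.
\end{proposition}

\begin{proof}
The \emph{term} of an input gate is its position. The term of any other
gate consists of its label and the multiset of the terms of its
predecessors, which we call its \emph{children}. A term $\theta$ has a
value $\val(\theta,A)$. The group $\Sym(R)\times\Sym(C)$ acts on terms, and
by symmetry it preserves the set of terms of the circuit.

Each of these terms thus has an orbit of size at most
$\nu^k<\binom\nu{2k}$. Apply the quoted fact to its stabilizers in
$\Sym(R)$ and in $\Sym(C)$. We obtain a \emph{support}, that is, a set $X$
of fewer than $2k$ rows and fewer than $2k$ columns such that
$H_X=\Alt(R\setminus X)\times\Alt(C\setminus X)$ fixes the term. Choose a
support for every term and list it as a tuple. For an input gate choose its
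row and column, and for the output gate choose the empty set.

We prove the following claim by induction on $j$. Let $\theta$ have depth
at most $j$ and support $\bar x$, and let $\gamma,\gamma'\in H_\emptyset$.
If $(\gamma\bar x,\gamma'\bar x)$ is a position from which Duplicator can
survive $j$ rounds, then $\val(\gamma\theta,A)=\val(\gamma'\theta,B)$. The
proposition is the case of the output gate.

For an input gate the claim holds because a position is a partial
isomorphism. Otherwise $H=H_X$ permutes the children of $\theta$ and
preserves their multiplicities. Let $\eta$ be a child with support
$\bar y$. An element of $H$ that fixes $\bar y$ also fixes $\eta$. Hence
$h\bar y\mapsto h\eta$ is a well-defined map from the orbit $H\bar y$ onto
the orbit $H\eta$, and its fibers have equal size.

Both alternating factors of $H$ have degree at least $\nu-2k\ge2k+2$, so
they are $2k$-transitive. It follows that $H\bar y$ consists of all tuples
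that have the same pattern of rows, columns, and equalities over $\bar x$
as $\bar y$. Duplicator's bijection for the length $|\bar y|$ therefore
maps $\gamma H\bar y$ onto $\gamma'H\bar y$. If it maps $\gamma h\bar y$ to
$\gamma'h'\bar y$, then
$\val(\gamma h\eta,A)=\val(\gamma'h'\eta,B)$ by induction. So each orbit of
children contributes the same multiset of values on both sides, which
proves the claim.
\end{proof}

We now set up the strategy used in both lower bounds. Fix an $(a,K)$-sparse
$(L,m,N)$-network. Put $D=8(a+1)$ and assume that $m\ge D$. Fix a prime $q$
with $2m<q<4m$ and an odd integer $P\ge1$, and put $T=PL$. Let
$$
i_0,i_1,\ldots,i_T\ =\ 0,1,\ldots,L,L-1,\ldots,0,1,\ldots,L
$$
be the walk that crosses the layers $P$ times. At \emph{time} $t\in[T]$ the
edges between layers $i_{t-1}$ and $i_t$ are \emph{active}. The endpoint in
layer $i_{t-1}$ is the \emph{sender}, and the other is the \emph{receiver}.

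A \emph{record} of a node in layer $i$ is a family $p=(p_t)_{t:\,i_t=i}$ of
polynomials of degree less than $D$ over $\F_q$. It assigns a \emph{symbol}
to each incident edge at each time $t$ when that edge is active. If the
other endpoint is $w$, the symbol is
$$
p_t(j(w))\ \text{ for a receiver},\qquad
p_{t-1}(m+j(w))\ \text{ for a sender}.
$$
Thus $p_t$ supplies the symbols received at time $t$ and those sent at time
$t+1$, and it is evaluated at a different point for each of them.

For $\sigma\in\{0,1\}$, a \emph{$\sigma$-state} is a record with
$p_0=\sigma$ and $p_T=0$. These two conditions concern only layers $0$ and
$L$, respectively. A node has at most $q^{DP}$ such states. Adding a fixed
$1$-state is a bijection from the $0$-states of a node to its $1$-states.

A \emph{shift} on a set $U$ assigns a record $h_v$ to each $v\in U$ so that
the two endpoints of every edge inside $U$ assign it the same symbol at
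each time when it is active. The shift has \emph{spread} $\rho\ge1$ if
$$
h_{v,t}=1\ \text{ for }t\le T/2-\rho,\qquad
h_{v,t}=0\ \text{ for }t\ge T/2+\rho.
$$
It then has every larger spread as well. A shift of spread at most $T/2$
consists of $1$-states.

\begin{lemma}\label{lem:extend}
Let $W$ be closed, $W\subsetneq U$, and $|U|\le2(a+1)K$. Every shift on $W$
of spread $\rho$ extends to a shift on $U$ of spread
$\rho+\log(2|U\setminus W|)$.
\end{lemma}

\begin{proof}
Let $Z$ consist of the nodes of $U\setminus W$ with at most $4(a+1)$
neighbors in $U$. By Lemma~\ref{lem:closed}, it contains more than half of
$U\setminus W$. By induction on $|U\setminus W|$, it is enough to extend a
shift of spread $\rho'$ on $U\setminus Z$ to a shift of spread $\rho'+1$
on~$U$.

Consider an edge inside $U$ that meets $Z$, and a time $t$ when it is
active. We prescribe its symbol as follows. If one endpoint is outside $Z$,
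we take the symbol which that endpoint assigns. Otherwise we take $1$ for
$t\le T/2$ and $0$ for $t>T/2$.

For $v\in Z$, this prescribes the values of $h_{v,t}$ at no more than
$8(a+1)=D$ distinct points. Each value either comes from a neighbor's
polynomial with time index $t-1$ or $t+1$, or is the default symbol for
time $t$ or $t+1$. If $t\le T/2-\rho'-1$, all these values are $1$, and we
set $h_{v,t}=1$. If $t\ge T/2+\rho'+1$, they are all $0$, and we set
$h_{v,t}=0$. For the remaining $t$ we interpolate.
\end{proof}

We call matrices $A_0,A_1$ a \emph{twisted pair} if they have the following
structure.
\begin{enumerate}
\item Every line is either attached to one node or is a \emph{dummy}. The
two matrices have the same dummies.
\item Each $1$-state $h$ of a node $v$ determines a bijection $\phi_{v,h}$
from the lines of $A_0$ attached to $v$ to those of $A_1$ attached to $v$.
\item For every shift $(h_v)_{v\in U}$ consisting of $1$-states, the maps
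$\phi_{v,h_v}$ and the identity on the dummies together form a partial
isomorphism.
\end{enumerate}

\begin{lemma}\label{lem:strategy}
On a twisted pair, Duplicator can survive $r$ rounds of the game of width
$K$ provided that
$$
1+r\log(2(a+1)K)\le T/2.
$$
\end{lemma}

\begin{proof}
After $s$ rounds Duplicator has a closed set $W$ and a shift on $W$ of
spread $1+s\log(2(a+1)K)$ whose partial isomorphism contains the current
position. Initially $W=\emptyset$.

Suppose that Spoiler names a length $\ell$. The \emph{address} of an
$\ell$-tuple lists, for each component, the node to which it is attached or
the fact that it is a dummy. Duplicator treats each address separately. She
chooses a closed set $W'$ containing its nodes. She then extends her shift
to $W\cup W'$, using Lemma~\ref{lem:extend} if $W'\not\subseteq W$. Since
$|W'|\le(a+1)K$, the spread grows by at most $\log(2(a+1)K)$. It remains at
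most $T/2$, so the extended shift consists of $1$-states.

She maps the tuples with this address componentwise by the resulting
partial isomorphism. This is a bijection onto the tuples of $A_1$ with the
same address, and the union over all addresses is her move. Whichever tuple
Spoiler chooses, the old and new positions lie in one partial isomorphism.
Duplicator keeps the corresponding set $W'$ and the restriction of the
extended shift to it.
\end{proof}

\section{Positive linear programs}\label{s:cover}

\begin{theorem}\label{thm:cover}
There is a constant $c>0$ such that the following holds for all
sufficiently large $n$ and all integers $2\le k\le n^c$. Suppose that a
symmetric circuit of size at most $n^k$ and depth $r$ approximates $\tau$
within $\lambda$ on $n\times n$ 0-1 matrices.
\begin{enumerate}
\item If $\lambda=1+\varepsilon$ with $n^{-c}\le\varepsilon\le1/2$, then
$\displaystyle r\ge\frac{c\log n}{\varepsilon\log(1/\varepsilon)\log k}$.
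\item If $2\le\lambda\le n^c$, then
$\displaystyle r\ge\frac{c\log n}{\log\lambda\,\log k}$.
\end{enumerate}
\end{theorem}

Taking $\varepsilon=n^{-c}$ answers the first question of the introduction.

\begin{corollary}
No family of symmetric circuits of size $2^{n^{o(1)}}$ and depth
$(n/\varepsilon)^{o(1)}$ approximates positive linear programs within
$1+\varepsilon$ for all $\varepsilon\ge1/n$.
\end{corollary}

The size of a minimum set cover lies between $\tau$ and $(1+\ln n)\tau$
\cite{Lov}. Part 2 therefore applies to the integer problem as well.

\begin{corollary}
Symmetric circuits of polynomial size need depth
$\Omega(\log n/\log\log n)$ to approximate the size of a minimum set cover
within a polylogarithmic factor.
\end{corollary}

We now prove Theorem~\ref{thm:cover}. We use the setting of
Section~\ref{s:game} with $a=2$, $D=24$, $K=4k$, and $P\ge3$. The number
$L$ will be either $1$ or even.

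\step{The matrices.}
Let $\sigma\in\{0,1\}$. The lines of $A_\sigma$ are the pairs $(v,p)$ in
which $p$ is a $\sigma$-state of the node $v$. Such a line is attached to
$v$. It is a row if the layer of $v$ has the same parity as $L$, and a
column otherwise.

Consider states of two adjacent nodes, and compare the symbols they assign
to their common edge. If the symbols ever differ, the \emph{loser} is the
receiver at the first time when they do. If they never differ, the loser is
the state in the lower layer. An entry of $A_\sigma$ is $1$ if its row and
column are attached to adjacent nodes and the row is the loser. All other
entries are~$0$.

Put $\phi_{v,h}(v,p)=(v,p+h)$. A shift adds the same symbols at both ends
of an edge, so it does not change who loses. Hence $A_0,A_1$ is a twisted
pair.

\step{The gap.}
A $\sigma$-state is \emph{honest} if all its polynomials equal the constant
$\sigma$. Every node has an honest $0$-state. Every node outside layer $L$
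has an honest $1$-state.

\begin{lemma}\label{lem:lose}
Let $p$ be a $\sigma$-state of a node whose neighbors all have honest
$\sigma$-states. Unless $p$ is an honest state in layer $L$, it loses to at
least $m-D+1$ of these honest states.
\end{lemma}

\begin{proof}
An honest state in a layer $i<L$ loses to all its $m$ honest neighbors in
layer $i+1$. If $p$ is not honest, let $t$ be the least index with
$p_t\ne\sigma$. Then $t\ge1$. Consider the $m$ edges leading to layer
$i_{t-1}$. Before time $t$, both endpoints of these edges assign only the
symbol $\sigma$. At time $t$ our node is the receiver, and its symbols are
$p_t(1),\ldots,p_t(m)$. At most $D-1$ of them equal $\sigma$. On every
other one of these edges, $p$ loses.
\end{proof}

Layer $L$ carries only rows. So in $A_1$ every row has the entry $1$ in at
least $m-D+1$ honest columns. Giving each honest column the weight
$1/(m-D+1)$ therefore yields a cover.

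In $A_0$, Lemma~\ref{lem:lose} shows that only an honest row in layer $L$
could be zero. Let such a row be attached to $v$, and let $u$ be a neighbor
of $v$. Take the state of $u$ in which $p_{T-1}(z)=z-j(v)$ and all other
polynomials vanish. The first disagreement on the edge $uv$ occurs at time
$T$, when $v$ is the receiver. Thus $A_0$ has no zero row either. We bound
$\tau(A_0)$ from below by a packing on the honest rows.

\smallskip\noindent\emph{Case 1: $\lambda=1+\varepsilon$.}
Let $L$ be the largest even integer not exceeding $1/\varepsilon$, and let
$m=4DL$. There are $L/2$ layers of columns and $L/2+1$ layers of rows, with
$mN$ nodes in each. The node of a column has $2m$ neighbors. By
Lemma~\ref{lem:lose}, a column of $A_0$ has the entry $1$ in at most
$m+D-1$ honest rows. Consequently
$$
\tau(A_0)\ge\frac{(L/2+1)mN}{m+D-1},\qquad
\tau(A_1)\le\frac{(L/2)mN}{m-D+1}.
$$
Since $L\ge2$, we obtain
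$$
\frac{\tau(A_0)}{\tau(A_1)}
>\Big(1+\frac2L\Big)\frac{4L-1}{4L+1}
\ge\Big(1+\frac2L\Big)\Big(1-\frac1{2L}\Big)\ge1+\frac1L\ge\lambda.
$$

\smallskip\noindent\emph{Case 2: $\lambda\ge2$.}
Let $L=1$ and $m=D\lceil\lambda+1\rceil$. Now the node of a column has only
$m$ neighbors, so a column of $A_0$ has the entry $1$ in at most $D-1$
honest rows. Consequently
$$
\frac{\tau(A_0)}{\tau(A_1)}\ge\frac{m-D+1}{D-1}>\lambda.
$$

\step{Size and depth.}
In both cases $L+1\le m\le96n^c$. Lemma~\ref{lem:network} gives
$N=972K^2(L+1)m$, so each matrix has at most
$$
(L+1)mN\,q^{DP}\le972K^2m^4(4m)^{24P}\le K^2(4m)^{29P}
$$
lines. Let $P$ be the largest odd integer with $(4m)^{29P}\le\sqrt n$. If
$c\le1/200$ and $n$ is large, then $K^2\le\sqrt n$ and $P\ge3$. Moreover,
$P=\Omega(\log n/\log m)$.

Each matrix has at most $n$ lines. We pad it to size $n\times n$ by adding
first dummy columns of zeros and then dummy rows of ones. The pair remains
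twisted. The values of $\tau$ do not change, because every cover of a 0-1
matrix has total weight at least~1.

The circuit must have different outputs on the two matrices. By
Proposition~\ref{prop:game} and Lemma~\ref{lem:strategy}, this forces
$1+r\log(24k)>T/2$. As $T=PL\ge3$, it follows that
$$
r=\Omega\Big(\frac{L\log n}{\log m\,\log k}\Big).
$$
In Case 1 we have $L\ge1/(2\varepsilon)$ and
$\log m=O(\log(1/\varepsilon))$. In Case 2 we have
$\log m=O(\log\lambda)$. Decreasing $c$ if necessary proves
Theorem~\ref{thm:cover}.

\section{General linear programs}\label{s:lp}

We present a system of inequalities $\sum_ja_{ij}z_j\ge b_i$ to a circuit
as the matrix with entries $(a_{ij},b_i)$. Call the system \emph{robustly
infeasible} if it has no real solution even after every $b_i$ is decreased
by~$1$.

\begin{theorem}\label{thm:lp}
For every $0<\eta<1/4$ there is an integer $C$ such that the following
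holds for all sufficiently large $d$. There are two systems of $d^C$
inequalities in $d$ variables, with coefficients in $\{0,1,-1\}$ and
integer right-hand sides of absolute value at most $d$, such that
\begin{enumerate}
\item one has a 0-1 solution and the other is robustly infeasible;
\item every symmetric circuit of size at most $2^{d^\eta}$ and depth at
most $d^{1/4-\eta}$ has the same output on both.
\end{enumerate}
\end{theorem}

The two systems can be told apart by minimizing the largest violation over
$[0,1]^d$ up to additive error $1/2$. This gives the following consequence.

\begin{corollary}
Consider a method that solves linear programs to inverse polynomial
accuracy. Suppose that its initialization, each of its iterations, and its
output are computed by symmetric circuits of polynomial size and
polylogarithmic depth. Then it needs $d^{1/4-o(1)}$ iterations, in the
sense that $d^{1/4-\eta}$ iterations do not suffice for any fixed $\eta>0$.
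\end{corollary}

We do not know whether the exponent $1/4$ can be raised towards the
exponent $1/2$ of \cite{LS}. It remains to prove Theorem~\ref{thm:lp}.

\step{The systems.}
Choose a constant $a\ge2$ so large that
\begin{equation}\label{eq:beta}
\beta:=\frac{1-2\eta}{4+2/(a-1)}>\frac14-\eta.
\end{equation}
We use the setting of Section~\ref{s:game} with $P=1$, $m=2DL$, and $K=4k$,
where $k=\lceil d^\eta\rceil$. A record is now a single polynomial. Every
edge is active once, and its lower endpoint is the sender.

There is a variable $z_{e,s}$ for each edge $e$ and each $s\in\F_q$. For a
record $p$ of a node $v$, let $p[e]$ be the symbol it assigns to an
incident edge $e$. Let $\mathrm{out}(v,p)$ and $\mathrm{in}(v,p)$ be the
sums of $z_{e,p[e]}$ over the edges on which $v$ sends and receives,
respectively. The system $S_\sigma$ has one inequality for each node $v$
and each $\sigma$-state $p$ of $v$:
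\begin{align*}
\mathrm{out}(v,p)&\ge m&&\text{if $v$ is in layer $0$},\\
\mathrm{out}(v,p)-\mathrm{in}(v,p)&\ge-D&&\text{otherwise}.
\end{align*}

Attach this inequality to $v$, and attach $z_{e,s}$ to the sender of $e$.
Let $\phi_{v,h}$ send $(v,p)$ to $(v,p+h)$ and $z_{e,s}$ to $z_{e,s+h[e]}$.
Both endpoints of an edge assign it the same symbol in a shift, so the
coefficients are preserved. The right-hand sides depend only on the layer.
Hence $S_0,S_1$ is a twisted pair.

\step{The gap.}
Set $z_{e,s}=1$ for $s=1$ and $z_{e,s}=0$ otherwise. This satisfies the
inequalities of $S_1$ in layer 0. An honest state in another layer has
$\mathrm{out}=\mathrm{in}=m$, since layer $L$ has no honest $1$-state.
Every other state has $p\ne1$, and so $\mathrm{in}\le D-1$ and
$\mathrm{out}\ge0$. Thus $S_1$ has a 0-1 solution.

In $S_0$, add up the inequalities of the honest states of all nodes. Each
variable $z_{e,0}$ occurs once with each sign, so the left side is zero.
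Even after every right-hand side is decreased by 1, the right side is
$$
mN\big(m-LD-(L+1)\big)>0.
$$
Thus $S_0$ is robustly infeasible.

\step{Size and depth.}
By Lemma~\ref{lem:network}, the number of variables is
$$
Lm^2Nq=O\big(K^2L^{4+2/(a-1)}\big),
$$
with a constant depending only on $a$. Since $K^2=O(d^{2\eta})$, we can
choose $L=\Theta(d^\beta)$ so that this number is at most $d$. There are at
most $(L+1)mNq^D\le d^C$ inequalities for a suitable integer $C\ge1$. We
pad the systems with unused variables and with inequalities $0\ge0$, which
serve as dummies.

For large $d$ we have $k\le\sqrt d/2$ and $2^{d^\eta}\le d^k$. Also, by
\eqref{eq:beta},
$$
1+d^{1/4-\eta}\log(2(a+1)K)\le L/2=T/2.
$$
Lemma~\ref{lem:strategy} and Proposition~\ref{prop:game} now give the
second assertion of Theorem~\ref{thm:lp}.

\end{document}
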